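\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}

\newcounter{mysubs}[section]
\renewcommand{\themysubs}{\thesection.\arabic{mysubs}}
\newcommand{\mysubs}{\par\refstepcounter{mysubs}%
\addvspace{\baselineskip}\noindent\textbf{\themysubs} }

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\TS}{\mathsf{T}}
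\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Finite dimensional Nichols algebras in fusion categories
of odd dimension: Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all finite dimensional Nichols algebras in weakly
group-theoretical braided fusion categories of odd dimension. Up to a
braided tensor functor they are of diagonal type. This describes the
associated graded Hopf algebra of every Hopf algebra of odd dimension
$p^aq^b$ whose coradical is a Hopf subalgebra.
\end{abstract}

\section{Introduction}

We work over $\CC$. Let $\cC$ be a braided fusion category, for instance
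the category of finite dimensional Yetter--Drinfel'd modules over a
semisimple Hopf algebra or quasi-Hopf algebra. Every object $V$ of $\cC$
generates a Nichols algebra $\cB(V)$. In \cite{H04} Heckenberger solved
Question~5.40 of \cite{A}, which is the case of two dimensional
diagonal braidings of the following problem.

\medskip
\textsc{Problem.} Find all $V\in\cC$ with $\dim\cB(V)<\infty$, and
determine the dimension and the relations of these algebras.
\medskip

The problem has to be solved in this generality if one wants to pass from
pointed Hopf algebras to all Hopf algebras whose coradical is a Hopf
subalgebra.

Diagonal braidings of any rank are classified in \cite{H09}, and their
relations are given in \cite{An}. Andruskiewitsch, Heckenberger and
Vendramin \cite{AHV} treated Yetter--Drinfel'd modules over solvable groups.
In particular they showed that a group of odd order admits only examples of
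diagonal type. This is the result closest to ours. In the presence of an
associator the answer is known for abelian groups \cite{HLYY}, and sums of
two simple objects are studied in \cite{Li}. All these results concern
centers of pointed fusion categories.

Here the problem is solved for all weakly group-theoretical categories of
odd dimension: the list of \cite{H09} is complete for all of them. This
class contains the twisted Drinfel'd doubles of all groups of odd order and
all braided fusion categories of odd dimension $p^aq^b$ \cite{ENO2}. It also
contains categories which are not group-theoretical, such as the centers of
those found in \cite{JL}.

As in \cite{H04} we look for smaller Nichols algebras inside $\cB(V)$. For
twisted doubles this leads to braidings of rank two, and we follow the
method of reduction modulo $p$ from \cite{HMV,AHV}. In general one also
meets simple objects whose braid group representations are Weil
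representations, as in \cite{GJ}. They contain no smaller braided object,
and three further arguments are needed to exclude them. The first is a
trace formula which extends conditions (A1) and (A2) of \cite{H04} to all
simple objects. The second is the Schwarz lemma, applied to the Hilbert
series. The third reduces a Weil representation modulo $p$ and produces a
diagonal braiding of rank two.

The result falls short of the full problem in two respects. Even dimension
is not treated, and there non-diagonal examples exist. Further, we do not
remove the hypothesis of being weakly group-theoretical. It is asked in
\cite{ENO2} whether every fusion category of integer dimension has this
property, and we know of no counterexample.

Section~\ref{s-prel} explains how to restrict Nichols algebras and lists
the results which we quote. The classification is stated in
Theorem~\ref{t-class}. In Section~\ref{s-cond} we derive necessary
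conditions for finite dimensionality, most of which hold in even dimension
too. Section~\ref{s-class} applies them case by case.

\section{Nichols algebras and restrictions}
\label{s-prel}

For fusion categories we follow \cite{EGNO}. A fusion category is called
\textit{odd} if its Frobenius--Perron dimension is an odd integer. It is
then integral and has a unique spherical structure with positive
dimensions. Dimensions and traces $\tr$ refer to this structure. It is
compatible with subcategories and with the forgetful functors of
equivariantizations and centers.

In a braided category we write $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. The twist
satisfies $\theta_{X\ot Y}=c^2_{X,Y}(\theta_X\ot\theta_Y)$, and both partial
traces of $c_{X,X}$ equal $\theta_X$. In an odd category $\theta$ has odd
order, since the order of the twist of the center divides a power of its
dimension \cite{E}. A pointed odd braided category is the category
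$\Vect_A$ of vector spaces graded by an abelian group $A$, with trivial
associator and with braiding given by a symmetric bicharacter. Thus it
embeds into ${}^{\CC A}_{\CC A}\mathcal{YD}$.

Let $c_1,\dots,c_{n-1}$ be the braid generators acting on $V^{\ot n}$ and
let $\Sy_n$ be the quantum symmetrizer. The Nichols algebra is
$\cB(V)=\bigoplus_nV^{\ot n}/\ker\Sy_n$. Hence the condition
\begin{equation}\tag{F0}
\dim\cB(V)<\infty
\end{equation}
means that $\Sy_n=0$ for all large $n$. It passes to subobjects, and it is
preserved and reflected by braided tensor functors. Let $\langle V\rangle$
be the fusion subcategory generated by $V$.

\begin{defin}
An object $V$ of an odd braided fusion category is \textit{diagonalizable}
if there is a braided tensor functor from $\langle V\rangle$ to a pointed
odd braided fusion category.
\end{defin}

We recall some facts from \cite[Sections 4, 5]{DGNO}. Let $\cC$ be
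nondegenerate and let $\Rep G\subset\cC$ be a Tannakian subcategory. Then
$\cC=\cD^G$, where $\cD=\bigoplus_{g\in G}\cD_g$ is a braided $G$-crossed
category, all $\cD_g$ are nonzero, and $\cD_1$ is nondegenerate.
Conversely, $\cD^G$ is nondegenerate for every such $\cD$. The braiding of
$\cD^G$ is composed of the crossed braiding $X\ot Y\to{}^gY\ot X$, where
$X\in\cD_g$, and the equivariant structure. If $\Rep G$ is maximal then
$\cD_1$ is called the \textit{core} of $\cC$. The core has no nontrivial
$G$-stable Tannakian subcategory.

For $V\in\cD^G$ let $\supp V=\{g\,|\,V_g\ne0\}$. For a subgroup $K$ of $G$
set $\cD_K=\bigoplus_{g\in K}\cD_g$ and $\cC_K=(\cD_K)^K$. If $\cC$ is odd
then so is $\cC_K$.

\begin{lemma}\label{l-res}
Suppose that $V\in\cD^G$ satisfies (F0). Then every subobject of
$\bigoplus_{g\in K}V_g$ in $\cC_K$ satisfies (F0). If $x\in\supp V$ and
$K=\langle x\rangle$ then $V_x$ has a subobject in $\cC_K$ which is simple
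as an object of $\cD$.
\end{lemma}

\begin{proof}
The braid group action on the tensor powers of the subobject is the
restriction of the action on those of $V$. This gives the first claim. Let
$Y\in\cD_x$ be simple. Since $Y\ot Y^*\cong{}^xY^*\ot Y$ contains $\one$,
one has ${}^xY\cong Y$. Hence the cyclic group $K$ acts projectively on
$\Hom(Y,V_x)$. If this space is nonzero then it contains a stable line.
\end{proof}

The following results will be used without proof.

\begin{itemize}
\item[(H)] \cite{H06,H09} Consider a diagonal braiding $(q_{ij})$ over $\CC$
whose entries have odd order. Its Nichols algebra is finite dimensional if
and only if every connected component of its Dynkin diagram is listed in
Theorem~\ref{t-class}. These are the diagrams of \cite{H09} with labels of
odd order. All of them are trees, and no vertex has label $1$.

\item[(N)] \cite{N} The core of an integral weakly group-theoretical braided
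fusion category is pointed.

\item[(R)] \cite{AHS}, and \cite{LL} for nontrivial $\omega$. Let $V_1,V_2$
be simple objects of $\cZ(\Vect_\Gamma^\omega)$ such that $V_1\oplus V_2$
satisfies (F0). Give them the degrees $\alpha_1=(1,0)$ and
$\alpha_2=(0,1)$. Let $m$ be maximal such that
$V_2'=(\ad V_1)^m(V_2)\neq0$. Then $V_2'$ is simple, and there is a
$\ZZ^2$-graded vector space $M$ with
\[
\cB(V_1\oplus V_2)\cong M\ot\cB(V_1),\qquad
\cB(V_1^*\oplus V_2')\cong M\ot\cB(V_1^*),
\]
where $\deg V_1^*=-\alpha_1$ and $\deg V_2'=\alpha_2+m\alpha_1$.

\item[(G)] Groups of odd order are solvable (Feit--Thompson). If such a
group acts irreducibly on a vector space over $\FF_p$, $p$ odd, then an
element $x$ with $(x-1)^2=0$ acts trivially \cite[Section~3.8]{Go}. If
$\Gamma$ is solvable, with Fitting subgroup $F$ and Frattini subgroup
$\Phi$, then $F/\Phi$ is a sum of irreducible $\Gamma$-modules and its
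centralizer in $\Gamma$ is $F$ \cite[Section~III.4]{Hu}.
\end{itemize}

\section{The main result}
\label{s-main}

Let $R_n$ be the set of primitive $n$th roots of unity, and write
$\tilde q_{ij}=q_{ij}q_{ji}$.

\begin{thm}\label{t-class}
Let $\cC$ be a weakly group-theoretical braided fusion category of odd
dimension and let $V\in\cC$. Then $\dim\cB(V)<\infty$ if and only if $V$ is
diagonalizable and every connected component of the resulting diagonal
braiding is, up to numbering, one of the following. All parameters are
roots of unity of odd order.
\begin{enumerate}
\item $q_{ii}\ne1$ and $\tilde q_{ij}=q_{ii}^{a_{ij}}$ for all $i,j$, where
$(a_{ij})$ is a Cartan matrix of finite type.
\item The rank is two, $q_{11}\in R_3$, $q_{22}\neq1$, and
$\tilde q_{12}q_{22}=1$.
\item The rank is three, $\tilde q_{13}=1$, and for some $\zeta\in R_9$ the
tuple $(q_{11},\tilde q_{12},q_{22},\tilde q_{23},q_{33})$ is
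\[
(\zeta,\zeta^{-1},\zeta,\zeta^{-1},\zeta^{-3})\quad\text{or}\quad
(\zeta,\zeta^{-1},\zeta^{-4},\zeta^{4},\zeta^{-3}).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The diagonalizing functor maps $\cB(V)$ to the Nichols algebra of the
diagonal braiding. Hence $\dim\cB(V)=\prod_\beta\ord q_{\beta\beta}$, where
$\beta$ runs through the positive roots, and the image of the ideal of
relations is generated by the relations of \cite{An}.
\end{rem}

\begin{cor}\label{c-hopf}
Let $H$ be a Hopf algebra of odd dimension whose coradical $H_0$ is a Hopf
subalgebra. Assume that $\Rep H_0$ is weakly group-theoretical, which is
automatic if $\dim H_0$ has at most two prime divisors. Then
$\operatorname{gr}H\cong\cB(V)\#H_0$ with $V$ as in Theorem~\ref{t-class}.
\end{cor}

\section{Necessary conditions}
\label{s-cond}

In \ref{ss-twist}--\ref{ss-schwarz} let $\cC$ be any braided fusion category
with a spherical structure whose dimensions are positive. Let $V\in\cC$ be a
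simple object satisfying (F0). Set $B=\cB(V)$, $q=\theta_V$ and $d=\dim V$.
The product, coproduct and antipode of $B$ are denoted by $\mu$, $\Delta$
and $S$. For simple $U\in\cC$ the formula
\[
\phi_U(X)=\tr\big((c^2_{X,U})^{-1}\big)/\dim U
\]
defines a character of the Grothendieck ring. Set
$h_U(t)=\sum_n\phi_U(B_n)t^n$.

\mysubs\label{ss-twist}
The first condition is an analogue of the Casimir argument for Kac--Moody
algebras. It can also be deduced from the description of $\Tor$ in
\cite{KS}.
\begin{equation}\tag{F1}
\text{The twist acts by $q^n$ on the part of degree $n$ of
$\Tor^B_*(\one,\one)$.}
\end{equation}

Let $X$ be a graded $B$-module in $\cC$, and let $\rho_X:V\ot X\to X$ be the
action of $V$. Define $\vartheta_X=q^{-n}\theta$ on $X_n$. Naturality of
$\theta$ gives
$\vartheta_X\rho_X=\rho_X(\id\ot\vartheta_X)c^2_{V,X}$. For two modules one
has
\[
\rho_{X\ot Y}=\rho_X\ot\id+(\id\ot\rho_Y)(c_{V,X}\ot\id).
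\]
Set $\kappa_{X,Y}=c_{X,Y}(\vartheta_X\ot\id)$. Naturality of $c$ shows that
\[
\kappa_{X,Y}\,\rho_{X\ot Y}
=\rho_{Y\ot X}\,(\id_V\ot\kappa_{X,Y})(c^2_{V,X}\ot\id_Y),
\]
the two summands being interchanged. Thus $\kappa$ induces a natural map
$\one\ot_B(X\ot Y)\to\one\ot_B(Y\ot X)$.

Let $\varepsilon:P\to\one$ be a graded free resolution. Then $P\ot P$ is a
free resolution as well. Hence $\varepsilon\ot\id$ and $\id\ot\varepsilon$
induce the same isomorphism from the homology of $\one\ot_B(P\ot P)$ to
$\Tor^B_*(\one,\one)$. With the usual signs for complexes one has
\[
(\id\ot\varepsilon)\kappa_{P,P}=\varepsilon\ot\id,\qquad
(\varepsilon\ot\id)\kappa_{P,P}=\vartheta_P(\id\ot\varepsilon).
\]
So $\vartheta_P$ induces the identity on $\Tor$, which is (F1).

\mysubs\label{ss-trace}
Let $I=B_N$ be the top component of $B$. By the theory of integrals
\cite{BKLT} the object $I$ is invertible and the products
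$B_n\ot B_{N-n}\to I$ are perfect pairings. In particular
$B_{N-1}\cong I\ot V^*$ is simple, and every nonzero graded right ideal
contains $I$. Set
\[
e_n=(S\ot\id)\Delta_{N-n,n}:I\to B_{N-n}\ot B_n,\qquad
T_n(f)=\mu(\id\ot f)e_n\in\CC
\]
for $f\in\End(B_n)$. We need a braided form of Radford's trace formula
\cite{R}.

\begin{lemma}\label{l-trace}
One has $T_n(f)=q^{n-N}\tr f$.
\end{lemma}

\begin{proof}
Since $B_{N+1}=0$, the map $\Delta\mu$ vanishes on $I\ot V$. Apply $S\ot\id$
and use that $S\mu=-\mu\,c_{B,V}(S\ot\id)$ on $B\ot V$. This gives
\begin{equation}\label{eq-cas}
(\id\ot\mu)(e_{n-1}\ot\id_V)=(\mu\ot\id)(\id_V\ot e_n)\,c_{I,V}.
\end{equation}
Let $n\ge1$. Every $f\in\End(B_n)$ is of the form $\mu f'$ with
$f':B_n\to B_{n-1}\ot V$. Set
$g=(\mu\ot\id_V)(\id\ot f')e_n\in\Hom(I,B_{N-1}\ot V)$. Let $\tr_V$ denote
the partial trace over the last factor. By associativity and by
(\ref{eq-cas}),
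\[
T_n(\mu f')=\mu g,\qquad
T_{n-1}\big(\tr_V(f'\mu)\big)
=\tr_V\big((\mu\ot\id_V)(\id_V\ot g)\,c_{I,V}\big).
\]
The space $\Hom(I,B_{N-1}\ot V)$ has dimension one, and both right hand
sides are nonzero linear functions of $g$. For the second one note that a
nonzero pairing and copairing of simple objects compose to an isomorphism.
Thus $T_n(\mu f')=\gamma\,T_{n-1}(\tr_V(f'\mu))$ with $\gamma\ne0$
independent of $n$ and $f'$. By induction $T_n(f)=T_0(\id)\gamma^n\tr f$.
Since $T_N(\id)=1$ this means $T_n(f)=\gamma^{n-N}\tr f$.

On $V\ot I$ one has
\[
0=\Delta_{1,N}\,\mu=\id+(\id\ot\mu)(c_{V,V}\ot\id)(\id\ot\Delta_{1,N-1}).
\]
Its trace gives $d+q\,\mu\Delta_{1,N-1}=0$. Hence
$T_{N-1}(\id)=-\mu\Delta_{1,N-1}=d/q$, and so $\gamma=q$.
\end{proof}

Let $U$ be simple and $\lambda\in\CC$. Using the Hopf algebra structure of
the tensor algebra define
\[
\Psi_n=\sum_{j=0}^n\lambda^j(\mu\ot\id_U)
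\big(S\ot(c^2_{V^{\ot j},U})^{-1}\big)(\Delta_{n-j,j}\ot\id_U)
\in\End(V^{\ot n}\ot U).
\]
These maps descend to $B_n\ot U$. By Lemma~\ref{l-trace}, $\Psi_N$ acts on
the simple object $I\ot U$ by the scalar
\begin{equation}\label{eq-top}
q^{-N}h_U(q\lambda).
\end{equation}

Set $\delta_n=c_{V^{\ot n-1},V}\ot\id_U$ and
$\tau_n=\delta_n(\id\ot c^2_{V,U})$. In $\Psi_n$ the coproduct sends the last
copy of $V$ either to the left or to the right tensor factor. The terms of
the first kind add up to $-(\id_V\ot\Psi_{n-1})\delta_n$. Those of the second
kind add up to
\[
\lambda(\id\ot c_{V,U}^{-1})(\Psi_{n-1}\ot\id_V)(\id\ot c_{U,V}^{-1})
=\lambda\tau_n^{-1}(\id_V\ot\Psi_{n-1})\delta_n .
\]
Therefore
\begin{equation}\label{eq-rec}
\Psi_n=(\lambda\tau_n^{-1}-\id)(\id_V\ot\Psi_{n-1})\,\delta_n.
\end{equation}
The braid $\tau_n^n$ is the full twist on $n+1$ strands, which acts with
finite order. So for $|\lambda|\ne1$ all $\Psi_n$ are invertible, and then
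(\ref{eq-top}) is nonzero. We obtain a property observed in examples in
\cite{LeLo}:
\begin{equation}\tag{F2}
h_U(t)\neq0\quad\text{for $|t|<1$ and all simple $U$.}
\end{equation}

Now let $U=\one$ and $\lambda=q^{-1}$. The two kinds of terms above show
that the kernel of $\Psi$ on $B$ is a graded right ideal. It does not
contain $I$, since (\ref{eq-top}) equals $q^{-N}\dim B$. Hence it is zero.
As $\Psi_1=\lambda-1$, $\Psi_2=(\lambda-1)(\lambda-c_{V,V})$ and
$\Sy_2=\id+c_{V,V}$, we conclude:
\begin{equation}\tag{F3}
q\ne1,\text{ and if $q\neq-1$ then $q^{-1}$ is not an eigenvalue of
$c_{V,V}$.}
\end{equation}

\mysubs\label{ss-schwarz}
Conditions (F1) and (F2) together bound the size of $V$.

\begin{lemma}\label{l-schwarz}
Let $U$ be simple and $\ell\ge3$. Suppose that $n\equiv0$ or $1\pmod\ell$
whenever $V^{\ot n}$ has a simple subobject $W$ with $\theta_W=q^n$ and
$\phi_U(W)\ne0$. Then $|\phi_U(V)|<4$.
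\end{lemma}

\begin{proof}
The series $1/h_U$ is obtained by applying $\phi_U$ to the graded Euler
characteristic of $\Tor^B_*(\one,\one)$. By the bar resolution, the simple
constituents of $\Tor$ in degree $n$ occur in $V^{\ot n}$. So (F1) gives
$1/h_U=f_0-f_1$, where $f_j$ involves only the powers $t^n$ with
$n\equiv j\pmod\ell$. By (F2) the functions $f_0,f_1$ are holomorphic in the
unit disc $\mathbb D$. If $\zeta^\ell=1$ then
$f_0(t)-\zeta f_1(t)=1/h_U(\zeta t)$ has no zero. Hence $f=f_1/f_0$ maps
$\mathbb D$ to the complement $\Omega$ of the $\ell$th roots of unity in the
Riemann sphere. Moreover $f(0)=0$ and $f'(0)=\phi_U(V)$.

Let $\Pi\subset\mathbb D$ be the ideal hyperbolic polygon whose vertices are
the $\ell$th roots of unity. The conformal map $\Pi\to\mathbb D$ fixing $0$
and the vertices extends by reflections to the universal covering
$\pi:\mathbb D\to\Omega$. The polygon contains the disc around $0$ of radius
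$\tan(\frac\pi4-\frac\pi{2\ell})\ge2-\sqrt3$. By the Schwarz lemma
$|\pi'(0)|\le2+\sqrt3$. Lifting $f$ through $\pi$ and using the Schwarz lemma
again one gets $|f'(0)|\le2+\sqrt3$.
\end{proof}

\mysubs\label{ss-charp}
Let $\FF$ be an algebraically closed field of odd characteristic $p$. For a
vector space $E$ let $\TS(E)$ be its symmetric algebra modulo the $p$th
powers of the elements of $E$. For $a\in\FF^\times$ let $E_n(a)$ be the Burau
representation. It has a basis $y_1,\dots,y_n$ with
\[
\sigma_iy_i=(1-a)y_i+y_{i+1},\qquad \sigma_iy_{i+1}=ay_i,
\]
and $\sigma_i$ fixes the other $y_j$. The vectors $z_i=y_{i+1}-ay_i$ span the
reduced Burau representation $E^0_n(a)$, where
\begin{equation}\label{eq-burau}
\sigma_iz_{i-1}=z_{i-1}+z_i,\qquad\sigma_iz_i=-az_i,\qquad
\sigma_iz_{i+1}=az_i+z_{i+1}.
\end{equation}
The full twist acts on $E_n^0(a)$ by $a^n$.

\begin{lemma}\label{l-charp}
Let $a,r\in\FF^\times$ have odd order. Assume that $a\neq1$, and that
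$ar\ne1$ if $p=3$. Then the quantum symmetrizer of the operators $r\sigma_i$
is nonzero on $\TS(E_n(a))$ for all $n$. If $a^n\ne1$ then it is nonzero on
$\TS(E_n^0(a))$.
\end{lemma}

\begin{proof}
If $a^n\ne1$ then $E_n(a)$ is the direct sum of $E_n^0(a)$ and the line
through the fixed vector $\sum y_i$. So it suffices to prove the first claim.

Let $H$ be the Hopf algebra generated by a primitive element $y$ and an
invertible group-like element $g$ with $y^p=0$ and $gy=ayg$. Let $\FF v$ be
the Yetter--Drinfel'd module over $\langle g\rangle$ of degree $g$ with
$gv=rv$, and let $L=\bigoplus_{j<p}\FF y^jv$ be the induced Yetter--Drinfel'd
module over $H$. Its coaction is
\[
y^jv\mapsto\big((1-a)y\ot1+1\ot y\big)^j(g\ot v).
\]
Hence $L^{\ot n}=\TS(E_n(a))$ with $c_i=r\sigma_i$. Suppose that
$\dim\cB(L)<\infty$. The algebra $\cB(L)\#\FF[y]/(y^p)$ is a graded braided
Hopf algebra over $\langle g\rangle$, generated by the primitive elements $y$
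and $v$. So the diagonal braiding with
$(q_{11},\tilde q_{12},q_{22})=(1,a,r)$ has a finite dimensional Nichols
algebra.

We use the Weyl groupoid, which is available over any field \cite{HS}. The
Cartan matrix has the entries $-m_{ij}$, where $m_{ij}$ is the least $m\ge0$
with
\[
(1+q_{ii}+\dots+q_{ii}^m)(1-q_{ii}^m\tilde q_{ij})=0 .
\]
The Cartan graph is finite, so at some point its Cartan matrix is of finite
type \cite{HV}. After renumbering one has $m_{21}=1$ and
$1\le m=m_{12}\le3$ there. Reflections preserve the property that all labels
have odd order. As $p\ne2$, the labels at this point are $(s,u^{-1},u)$ with
$u\neq1$, and there are two cases.

If $s^m=u$ then both reflections preserve the labels. Hence no vertex is ever
labelled by $1$, a contradiction. Otherwise $m=2$, $1+s+s^2=0$ and
$u\notin\{1,s,s^2\}$. The second reflection preserves the labels. The first
one replaces $u$ by $su^{-1}$, which satisfies the same conditions. Thus all
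points have labels of this form, and a vertex with label $1$ occurs only if
$s=1$ and $p=3$. Then $ar=1$, which was excluded.
\end{proof}

For an odd prime $p$ we fix a valuation ring $\cO$ of $\CC$ whose maximal
ideal $\fm$ contains $p$, and we take $\FF=\cO/\fm$. Reduction modulo $\fm$
is denoted by a bar.

\section{The classification}
\label{s-class}

By (H), Theorem~\ref{t-class} amounts to the claim that (F0) implies that
$V$ is diagonalizable.

\mysubs\label{ss-group}
First let $\cC=\cZ(\Vect_\Gamma^\omega)$, where $\Gamma$ has odd order and
$\omega$ is normalized. An object is a $\Gamma$-graded vector space with a
projective action, where $g$ maps $V_y$ to $V_{gyg^{-1}}$. The generator
$c_i$ acts by $v\ot w\mapsto yw\ot v$ for $v\in V_y$, times a quotient of two
values of $\omega$. As in Lemma~\ref{l-res}, condition (F0) passes to
subobjects of $\bigoplus_{g\in K}V_g\in\cZ(\Vect_K^\omega)$ for every
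subgroup $K$.

\begin{prop}\label{p-group}
Suppose that $V\in\cZ(\Vect_\Gamma^\omega)$ satisfies (F0). Then $\supp V$
generates an abelian group and $V$ is diagonalizable. If $V$ is simple then
$\dim V_x=1$ for all $x\in\supp V$.
\end{prop}

\begin{proof}
\textit{Step 1: the last claim} (cf.\ \cite{Gr}). The space $V_x$ is an
irreducible projective representation of a group of odd order, so it has odd
dimension. Over $\langle x\rangle$ it is a sum of copies of one invertible
object. This gives a diagonal braiding with all $q_{ij}$ equal to the same
root of unity $q$ of odd order. By (H) one has $q\ne1$. Hence the diagram is
a complete graph. It is also a tree, and so $\dim V_x=1$.

\smallskip
\textit{Step 2: if $x,y\in\supp V$ generate a nilpotent group $K$, then $K$
is abelian.} Suppose that it is not. A nilpotent group generated by one
conjugacy class is cyclic, so $x$ and $y$ are not conjugate in $K$. Hence
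there is a pair $(V_1,V_2)$ of simple objects of $\cZ(\Vect_K^\omega)$ whose
supports generate $K$ and whose sum satisfies (F0). By (R) the reflections of
such a pair are pairs of the same kind.

We claim that $(\ad V_1)^2(V_2)\ne0$ for every such pair. If the two supports
commuted elementwise, each would be a conjugacy class of the group it
generates, and $K$ would be abelian. So there are $g\in\supp V_1$ and
$g'\in\supp V_2$ which do not commute. By a braid computation \cite{HS10},
$(\ad V_1)^2(V_2)$ is isomorphic to the image of
\[
(\id+c_1)(\id-c_2^2c_1)(\id-c_2^2)\in\End(V_1\ot V_1\ot V_2).
\]
Apply this to a nonzero tensor of degrees $(g,g,g')$. The operators $c_2^2$,
$c_2^2c_1$ and $c_2^2c_1c_2^2$ change the last degree into $gg'g^{-1}$,
$gg'g^{-1}$ and $g^2g'g^{-2}$. These differ from $g'$ since $g$ has odd
order. By Step~1 the remaining part $\id+c_1$ acts by
$1+\theta_{V_1}\neq0$. This proves the claim.

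Now reflect alternately in the two members of the pair, keeping the original
$\ZZ^2$-grading. The objects in which we reflect have degrees
$\beta_0,\beta_1,\dots$, where
\[
\beta_{-1}=-\alpha_2,\qquad\beta_0=\alpha_1,\qquad
\beta_{k+1}=m_k\beta_k-\beta_{k-1},\qquad m_k\ge2 .
\]
These are primitive vectors with strictly increasing coordinates, so no two
of them are parallel. Consider the convex hull of the degrees occurring in
$\cB(V_1\oplus V_2)$. By (R) a reflection only translates this polygon, and
the polygon has an edge parallel to each $\beta_k$. This is impossible.

\smallskip
\textit{Step 3: if $x\in\supp V$ normalizes a $p$-subgroup $P$, then the
$p'$-part of $x$ centralizes $P$.} Otherwise the Frattini quotient of $P$ has
an irreducible $\langle x\rangle$-quotient $M$ on which $x$ acts
nontrivially. Thus $M$ is a finite field, and $x$ acts by an element $a\ne1$
of odd order which generates it over $\FF_p$. Set $K=P\langle x\rangle$ and
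let $P_1$ be its normal Sylow $p$-subgroup. We may assume that $\omega|_K$ is
the product of a cocycle whose values have $p$-power order and a cocycle with
values of finite order inflated from $K/P_1$.

Let $X$ be the class of $x$ in $K$, and let $W$ be a simple subobject of the
restriction of $V$ to $K$ with support $X$. By Step~1 it has a basis $e_y$,
$y\in X$, obtained from $e_x$ by acting with elements of $P_1$. All structure
constants are roots of unity, and we reduce them modulo $\fm$. Then
$\bar\omega$ depends only on classes modulo $P_1$. So $P_1$ acts linearly,
and it permutes the basis because a $p$-group has no nontrivial character
over $\FF$. If $xe_x=re_x$ then $ye_z=re_{yzy^{-1}}$ for all $y,z\in X$, as
$X\subset P_1x$. For the same reason the two values of $\bar\omega$ in $c_i$
cancel. Hence $\Sy_n$ vanishes for large $n$ on $\FF[X]^{\ot n}$ with the
braiding $y\ot z\mapsto r\,yzy^{-1}\ot y$. Here $r\in\FF^\times$ has odd
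order.

The subgroup $P\cap\langle x\rangle$ maps to zero in $M$, so $K$ maps onto
$M\rtimes\langle a\rangle$. Therefore $\FF[X]$ maps onto the group algebra
$\FF[M]$ with the braiding
\[
[u]\ot[v]\mapsto r\,[(1-a)u+av]\ot[u].
\]
Filter $\FF[M^n]$ by the powers of its augmentation ideal. The associated
graded representation is $\TS(\FF\ot M^n)$. It contains $\TS(E_n(a'))$ for
every eigenvalue $a'\in\FF$ of $a$. If $p=3$ then $a\notin\FF_3$, so there
are at least two eigenvalues and we can arrange $a'r\ne1$. This contradicts
Lemma~\ref{l-charp}.

\smallskip
\textit{Step 4.} Restriction to the subgroup generated by $\supp V$ is a
braided tensor functor on $\langle V\rangle$. So assume that $\supp V$
generates $\Gamma$. Let $F$ and $\Phi$ be as in (G) and let $x\in\supp V$. By
Step~3 the group $F\langle x\rangle$ is nilpotent. By Step~2 the element $x$
commutes with its $F$-conjugates, and hence $(x-1)^2=0$ on $F/\Phi$. By (G)
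one gets $x\in F$. Thus $\Gamma$ is nilpotent, and it is abelian by Step~2.
By Step~1 the simple summands of $V$ are now invertible.
\end{proof}

\mysubs\label{ss-heis}
Let $\cD$ be an odd braided $K$-crossed category with all components nonzero.
Assume that $K=\langle x\rangle$ and that $\cD_1=\Vect_A$ is pointed and
nondegenerate. The double braiding is a nondegenerate $x$-invariant symmetric
bicharacter $b$ on $A$. Let $V\in\cD^K$ be an object whose underlying object
$Y$ is simple and lies in $\cD_x$. Set $q=\theta_V$, $d=\dim Y$ and
$A_x=(1-x)A$. We describe the braid group representations of $V$.

For $v\in A$ the crossed braiding gives
$v\ot Y\cong Y\ot v\cong xv\ot Y$. Hence $A_x$ stabilizes $Y$. If $v'\in A$
is fixed by $x$ then, after a choice of ${}^xv'\cong v'$, its double braiding
with $Y$ is a scalar. This scalar is multiplied by $b(v,v')$ when $Y$ is
replaced by $v\ot Y$. So the stabilizer of $Y$ is orthogonal to the fixed
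points of $x$, and thus it equals $A_x$. It follows that
\begin{equation}\label{eq-dim}
Y\ot Y^*\cong\bigoplus_{v\in A_x}v,\qquad d^2=|A_x|,\qquad
\dim\End(Y^{\ot n})=|A_x|^{n-1}.
\end{equation}

For $v\in A_x$ choose an isomorphism $l_v:v\ot Y\to Y$. Let
$L_i(v):v\ot Y^{\ot n}\to Y^{\ot n}$ be the map which moves $v$ past $i-1$
factors by $c_{v,Y}$ and then applies $l_v$. Set
$u_i(v)=L_{i+1}(v)L_i(v)^{-1}$. We write $\sim$ for equality up to a nonzero
scalar. Isomorphisms of simple objects are unique up to scalars, and
therefore
\[
u_i(v)u_i(v')\sim u_i(v+v'),\qquad u_i(v)u_j(v')\sim u_j(v')u_i(v).
\]
For $h=(v_1,\dots,v_{n-1})\in H_n:=A_x^{n-1}$ set $u(h)=\prod_iu_i(v_i)$. If
$v\ne0$ then the partial trace of $l_v$ lies in $\Hom(v,\one)=0$. Hence
$\tr u(h)=0$ for $h\ne0$. So the $u(h)$ are linearly independent, and by
(\ref{eq-dim}) the algebra $\cA_n=\End(Y^{\ot n})$ is a twisted group algebra
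of $H_n$. The equivariant structure makes $x$ act on $\cA_n$. This action
fixes the $c_i$ and sends $u(h)$ to a multiple of $u(xh)$.

By naturality of the crossed braiding, $c_i$ commutes with $L_j(v)$ for
$j\ne i,i+1$, and
\[
c_iL_i(v)\sim L_{i+1}(v)\,c_i,\qquad
c_iL_{i+1}(v)\sim L_i(xv)L_{i+1}(xv)^{-1}L_{i+1}(v)\,c_i .
\]
For the second formula one uses $c_{Y,v}c_{v,Y}\sim l_{xv}^{-1}l_v$. Hence,
up to scalars, conjugation by $c_i$ acts by
\[
u_{i-1}(v)\mapsto u_{i-1}(v)u_i(v),\quad u_i(v)\mapsto u_i(-xv),\quad
u_{i+1}(v)\mapsto u_i(xv)u_{i+1}(v).
\]
This is the action (\ref{eq-burau}) on $H_n$, with $x$ in place of $a$.

The center of $\cA_n$ is spanned by the $u(h)$ with $h$ in the radical of the
commutator form. Such $h$ are fixed by all braids. Since $c_1$ acts on $H_2$
by $-x$ and $x$ has odd order, $\cA_2$ is a matrix algebra of size $d$. Let
$\Tr$ be its matrix trace. Then $\tr=d\Tr$, and so $\Tr c_1=q$. Similarly
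$\cA_n$ is a matrix algebra if $x^n$ has no nonzero fixed point on $A_x$.

Suppose that an element $g$ of finite order in such a matrix algebra permutes
the lines $\CC u(h)$ by conjugation. Then $|\Tr g|^2$ is the trace of this
conjugation, which is the sum of a character over the group of fixed points.
Hence
\begin{equation}\label{eq-fix}
|\Tr g|^2\in\big\{0,\ \#\{h\,|\,gh=h\}\big\},
\end{equation}
and $|\Tr g|=1$ if $0$ is the only fixed point.

\begin{prop}\label{p-gauss}
Suppose that $A_x\neq0$ and that $A$ has no nonzero $x$-stable isotropic
subgroup. Then $\dim\cB(V)=\infty$.
\end{prop}

The proof occupies \ref{ss-case1}--\ref{ss-case3}. There we assume the
hypotheses of the proposition together with (F0), and we let $m$ be the order
of $x$ on $A_x$.

\mysubs\label{ss-case1}
Every $x$-stable subgroup of $A$ is nondegenerate. So $A$ is an orthogonal
sum of irreducible self-dual modules, and $1-x$ is invertible on $A_x$. A
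nontrivial summand is a finite field on which $x$ acts by a field generator
$a\neq a^{-1}$ conjugate to $a^{-1}$. Thus it is $\FF_{p^{2k}}$ with
$a^{p^k}=a^{-1}$. Since $a$ has odd order,
\begin{equation}\label{eq-five}
p^k\ge5.
\end{equation}

Since $H_n$ has odd order, the $u(h)$ can be rescaled such that
$u(h)u(h')u(h+h')^{-1}$ is an alternating bicharacter. These normalizations
form a torsor over the dual group of $H_n$, on which $1-x$ is invertible. So
exactly one of them is preserved by $x$, and we use this one from now on. By
uniqueness, conjugation by a braid permutes the $u(h)$.

\begin{lemma}\label{l-eig}
Set $w_i=q^{-1}c_i$. Then $w_i^{2m}=1$, and every $m$th root of unity is an
eigenvalue of $w_1\in\cA_2$.
\end{lemma}

\begin{proof}
The isotypic components of $H_2=A_x$ are self-dual, so they are orthogonal
for the commutator form. Hence $\cA_2$ is a tensor product of matrix
algebras, and $w_1$ is the tensor product of the elements of trace $1$ which
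implement $-x$. Thus we may assume that $A_x$ is isotypic. Then $(-x)^j$ has
no nonzero fixed point for $0<j<2m$.

Let $w$ implement $-x$ and satisfy $w^{2m}=1$. Let $n_\zeta$ be the
multiplicity of its eigenvalue $\zeta$. Since $|\Tr w^j|=1$ for $0<j<2m$,
Parseval's identity gives
\[
\sum_{\zeta^{2m}=1}(n_\zeta-n_{\zeta\eta})^2=2
\qquad\text{if }\eta^{2m}=1,\ \eta\neq1 .
\]
For $\eta=e^{\pi i/m}$ this says that $\zeta\mapsto n_\zeta$ is a constant
plus the indicator function of an arc. For $\eta=e^{2\pi i/m}$ it says that
the arc or its complement is a single point $\zeta_0$. (This is a familiar
argument on extraspecial groups, cf.\ \cite[Section~V.17]{Hu}.) In the first
case $\Tr w=\zeta_0$, and all $n_\zeta$ are positive since $d>1$. In the
second case $\Tr w=-\zeta_0$, and only $n_{\zeta_0}$ can vanish. As
$w_1=w/\Tr w$, one has $w_1^{2m}=1$, and the only $2m$th root of unity which
can be missing from the spectrum of $w_1$ is $-1$.
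\end{proof}

If $q^m=1$ then $q^{-2}$ is an eigenvalue of $w_1$. Hence $q^{-1}$ is an
eigenvalue of $c_{V,V}$, which contradicts (F3). Therefore $q^m\neq1$. Let
$\ell$ be a prime divisor of the order of $q^m$. It is odd.

\mysubs\label{ss-case2}
Suppose that $A_x$ is not an $\ell$-group. The full twist in $\cA_n$ is
\begin{equation}\label{eq-full}
q^{-n}\theta_{V^{\ot n}}=q^{n(n-1)}Z_n,\qquad Z_n=(w_1\cdots w_{n-1})^n .
\end{equation}

\begin{lemma}\label{l-full}
Let $Y_1$ be a simple summand of $Y^{\ot n}$. Then $Z_n^m$ acts on its
isotypic component by a scalar whose order divides a power of $|A_x|$. If
${}^xY_1\cong Y_1$ then this scalar is $1$.
\end{lemma}

\begin{proof}
The element $Z_n^m$ acts trivially on $H_n$, so it is central in $\cA_n$. Let
$D$ be the dimension of the simple $\cA_n$-module $\Hom(Y_1,Y^{\ot n})$. It
divides $|H_n|$. On any subspace stable under the braid group, $Z_n^m$ has
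determinant $(\det w_1)^{mn(n-1)}=1$. This proves the first claim.

The blocks of $\cA_n$ correspond to the characters of the radical of $H_n$,
and $x$ fixes only the trivial character. So if ${}^xY_1\cong Y_1$ then the
block of $Y_1$ is the twisted group algebra of $H_n$ modulo its radical. On
this block the automorphism $u(h)\mapsto u(-h)$ is conjugation by an
involution $\iota$ with $|\Tr\iota|=1$. On $\cA_2$ the same automorphism is
conjugation by $w_1^m$, so it fixes all $w_i$. Hence the eigenspaces of
$\iota$ are stable under the braid group. Their dimensions $(D\pm1)/2$ are
coprime, and the second claim follows.
\end{proof}

Let $A'$ be the Sylow $\ell$-subgroup of $A_x$, possibly zero, and let $A''$
be its orthogonal complement in $A$. By \cite[Section~7]{ENO1}, braided
$K$-crossed extensions of $\Vect_A$ are classified by maps from $BK$ to a
space $B\mathrm{Pic}(\Vect_A)$. Its nontrivial homotopy groups are
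$\pi_1=O(A)$, $\pi_2=A$ and $\pi_3=\CC^\times$. The Deligne product gives a
map
\[
B\mathrm{Pic}(\Vect_{A'})\times B\mathrm{Pic}(\Vect_{A''})\to
B\mathrm{Pic}(\Vect_A).
\]
It is injective on $\pi_1$, with $x$ in the image. It is bijective on $\pi_2$
and surjective on $\pi_3$ with kernel $\CC^\times$. So the only obstruction
to lifting the classifying map of $\cD$ lies in $H^4(K,\CC^\times)$, which
vanishes for cyclic $K$. Therefore
$\cD\simeq\bigoplus_{g\in K}\cD'_g\boxtimes\cD''_g$ for crossed extensions
$\cD'$ of $\Vect_{A'}$ and $\cD''$ of $\Vect_{A''}$.

Write $Y=Y'\boxtimes Y''$. Choose equivariant structures $V'$ and $V''$ on
the factors whose product is that of $V$. Then
$\tilde V=V'\boxtimes V''\in(\cD')^K\boxtimes(\cD'')^K$ has the same braid
group representations and the same twist as $V$. In particular it satisfies
(F0). The preceding lemmas apply to $V'$ and $V''$, and $m$ is a multiple of
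the order of $x$ on both factors. Set $U=V'\boxtimes\one$. By
(\ref{eq-fix}) one has $|\phi_{V'}(V')|=1$. So (\ref{eq-dim}) and
(\ref{eq-five}) give
\[
|\phi_U(\tilde V)|=\dim V''\ge5.
\]

Let $W=W'\boxtimes W''$ be a simple subobject of $\tilde V^{\ot n}$ with
$\theta_W=q^n$ and $\phi_U(W)\ne0$. The double braiding of $W'$ and $V'$
permutes the isotypic components of $W'$ in $\cD'$ according to $x$. These
components form one orbit, and the inverse double braiding has nonzero trace.
Hence there is only one component, and it is fixed by $x$. Now
(\ref{eq-full}) and Lemma~\ref{l-full}, applied to both factors, show that
$(q^m)^{n(n-1)}$ has order prime to $\ell$. Thus $\ell$ divides $n(n-1)$.
This contradicts Lemma~\ref{l-schwarz}.

\mysubs\label{ss-case3}
In the remaining case $A_x$ is a vector space over $\FF_p$, where $p=\ell$.
It is known that the Weil representation reduces modulo $p$ to a truncated
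symmetric algebra \cite{ZS}. We need a version which keeps track of the
scalars.

Let $n=2$ or $n\equiv1\pmod m$, so that $\cA_n$ is a matrix algebra. Fix
$\zeta\in R_p$. One has $u(h)^p=1$ and
$u(h)u(h')=\zeta^{\beta(h,h')}u(h')u(h)$ for a symplectic form $\beta$ on
$H_n$. Choose $\varpi\in\fm$ with $\varpi^2=\zeta-1$. Let $\Lambda_n$ be the
$\cO$-subalgebra of $\cA_n$ generated by the elements
$D(h)=(u(h)-1)/\varpi$. Since $p/\varpi^{2(p-1)}$ is a unit, the relations
of the $u(h)$ give
\begin{equation}\label{eq-weyl}
D(h+h')\equiv D(h)+D(h'),\quad[D(h),D(h')]\equiv\beta(h,h'),\quad
D(h)^p\equiv0
\end{equation}
modulo $\fm\Lambda_n$. They also show that $\Lambda_n$ is spanned by the
ordered monomials with exponents less than $p$ in the $D(h)$, where $h$ runs
through a symplectic basis. Thus $\Lambda_n$ is free of rank $|H_n|$. The
relations (\ref{eq-weyl}) define the restricted Weyl algebra of
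$\FF\ot H_n$, which is a matrix algebra of dimension $|H_n|$. Hence this
algebra is $\bar\Lambda_n$.

The element $w_i$ normalizes $\Lambda_n$. Some scalar multiple of it lies in
$\Lambda_n\setminus\fm\Lambda_n$. Its reduction is a nonzero normal element
of a simple algebra, so this multiple is a unit of $\Lambda_n$. As $w_i$ has
finite order, the scalar is a unit of $\cO$. Therefore $w_i\in\Lambda_n$.

The eigenvalues of $x$ on $\FF\ot A_x$ form Frobenius orbits
$\{a,a^p,\dots,a^{p^{2k-1}}\}$ with $a^{p^k}=a^{-1}$. From each orbit select
$a,a^p,\dots,a^{p^{k-1}}$. Let $H_n^+\subset\FF\ot H_n$ be the sum of the
eigenspaces of $x$ for the selected eigenvalues, and let $H_n^-$ be the sum
of the others. These are complementary Lagrangian subspaces, and they are
stable under the braid group. The simple $\bar\Lambda_n$-module is
\[
\bar\Lambda_n/\bar\Lambda_nH_n^-=\TS(H_n^+).
\]
The natural action $\sigma_i$ of the braid generator on this module induces
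the same automorphism of $\bar\Lambda_n$ as $\bar w_i$. Hence
$\bar w_i=\epsilon\sigma_i$ for a scalar $\epsilon$. This scalar does not
depend on $n$ and $i$. Indeed, $H_n$ is the sum of the $i$th copy of $H_2$
and its orthogonal complement, and both operators act only on the
corresponding tensor factor $\TS(H_2^+)$.

To compute $\epsilon$ take $n=2$. A $\Lambda_2$-stable lattice in $\CC^d$
reduces to the simple module. Therefore
\[
1=\overline{\Tr w_1}=\epsilon\prod_{a'}\frac{1+a'^{\,p}}{1+a'},
\]
where $a'$ runs through the eigenvalues of $x$ on $H_2^+$ with
multiplicities. The product over $a,\dots,a^{p^{k-1}}$ telescopes to
$(1+a^{-1})/(1+a)=a^{-1}$. So $\epsilon$ has odd order, and
$\bar c_i=r\sigma_i$ where $r=\bar q\epsilon$ has odd order.

By (F0) the quantum symmetrizer of the operators $r\sigma_i$ vanishes on
$\TS(H_n^+)$ for large $n\equiv1\pmod m$. This module contains
$\TS(E_n^0(a'))$ for every selected eigenvalue $a'$. If $p=3$ then $k\ge2$ by
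(\ref{eq-five}), so we can arrange $a'r\neq1$. This contradicts
Lemma~\ref{l-charp}, and Proposition~\ref{p-gauss} is proved.

\mysubs\label{ss-cyclic}
We return to the setting of \ref{ss-heis}, with no assumption on isotropic
subgroups.

\begin{lemma}\label{l-cyclic}
If $V$ satisfies (F0) then $|A_x|\in\{1,9\}$.
\end{lemma}

\begin{proof}
Let $J\subset A$ be a maximal $x$-stable isotropic subgroup. Then
$(\Vect_J)^K$ is a Tannakian subcategory $\Rep G_1$ of $\cD^K$, where $G_1$
is an extension of $K$ by the dual group of $J$. Write
$\cD^K=\tilde\cD^{G_1}$. The centralizer of $\Rep G_1$ is
$(\Vect_{J^\perp})^K$. Hence $\tilde\cD_1=\Vect_{J^\perp/J}$, and $G_1$ acts
on $J^\perp/J$ through $K$. The gradings are determined by the double
braiding with $\Rep K\subset\Rep G_1$, so any $x_1\in G_1$ in the support of
$V$ maps to $x$. By the choice of $J$ there is no nonzero $x_1$-stable
isotropic subgroup of $J^\perp/J$. Lemma~\ref{l-res} and
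Proposition~\ref{p-gauss} show that $x_1$ acts trivially on $J^\perp/J$, and
hence so does $G_1$. By (\ref{eq-dim}) the category $\tilde\cD$ is pointed,
say $\tilde\cD=\Vect_\Gamma^\omega$.

The canonical braided functor $\cD^K\to\cZ(\Vect_\Gamma^\omega)$ is fully
faithful because $\cD^K$ is nondegenerate. So $V$ remains simple. By
Proposition~\ref{p-group} it is diagonalizable, and the vertices of its
diagram are the $d$ elements of a conjugacy class of $\Gamma$. The group
$\Gamma$ acts transitively on the diagram. A regular graph with an odd number
of vertices has even valency, and by (H) the diagram is a forest. Thus it has
no edges, and $q\ne1$. It follows that
\[
\Tr c_1^2=d^{-1}\tr c_1^2=d-1+q^2 .
\]
If $d\ge3$ then $0<d-2\le|\Tr c_1^2|<d$. By (\ref{eq-fix}) the number
$|\Tr c_1^2|^2$ is then the order of a proper subgroup of $A_x$. Hence
$(d-2)^2\le d^2/3$, and so $d=3$.
\end{proof}

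\mysubs
\textit{Proof of Theorem~\ref{t-class}.} Let $V$ satisfy (F0). We may assume
that $\cC=\langle V\rangle$. The symmetric center of $\cC$ is odd and hence
Tannakian. De-equivariantization by it is a surjective braided tensor functor
onto a nondegenerate category, which is again odd and weakly
group-theoretical \cite{ENO2}. So we may assume that $\cC$ is nondegenerate.

Let $\Rep G$ be a maximal Tannakian subcategory and write $\cC=\cD^G$. Then
$G$ has odd order and is generated by $\supp V$. By (N) one has
$\cD_1=\Vect_A$, and $A$ has no nonzero $G$-stable isotropic subgroup. Hence
$A$ is an orthogonal sum of irreducible self-dual $G$-modules.

Suppose that one of them, $M$, is nontrivial. Choose $x\in\supp V$ which acts
nontrivially on $M$. By Lemmas~\ref{l-res} and~\ref{l-cyclic}, $M$ is a
vector space over $\FF_3$ and $|(1-x)M|\le9$. A group of odd order has no
nontrivial real conjugacy class, so it has no nontrivial real irreducible
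Brauer character. Thus $M$ is not absolutely irreducible, and the field
$\End_G(M)$ is larger than $\FF_3$. It acts on $(1-x)M$, which must therefore
be a line over $\FF_9$. The element $x$ has odd order and $\FF_9^\times$ is a
$2$-group, so $(x-1)^2=0$ on $M$. This contradicts (G).

Therefore $G$ acts trivially on $A$. By (\ref{eq-dim}) the category $\cD$ is
pointed, say $\cD=\Vect_\Gamma^\omega$ with $|\Gamma|$ odd. Apply the braided
tensor functor $\cC\to\cZ(\cD)$ and Proposition~\ref{p-group}. This shows
that $V$ is diagonalizable, and (H) gives the list. The converse follows from
(H) as well.\qed

\mysubs
\textit{Proof of Corollary~\ref{c-hopf}.} By the Nichols--Zoeller theorem
$\dim H_0$ is odd. Fusion categories of dimension $p^aq^b$ are weakly
group-theoretical, and this property passes to the center \cite{ENO2}. So
Theorem~\ref{t-class} applies to the category of finite dimensional
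Yetter--Drinfel'd modules over $H_0$. Write $\operatorname{gr}H=R\#H_0$ and
$V=R_1$. Since $R$ is coradically graded, its dual $R^*$ is generated by
$V^*$. Hence $R^*$ lies in $\langle V\rangle$ and maps onto $\cB(V^*)$. By
Theorem~\ref{t-class} the object $V^*$ is diagonalizable. The image of $R^*$
under the diagonalizing functor is a finite dimensional connected graded
braided Hopf algebra over a finite abelian group, generated in degree one.
Every such algebra is a Nichols algebra \cite{An}. As the functor is exact
and faithful, $R^*=\cB(V^*)$. Thus $R=\cB(V)$.\qed

\begin{thebibliography}{HLYY}

\bibitem[A]{A} N.~Andruskiewitsch, \textit{About finite dimensional Hopf
algebras}, Contemp. Math. 294 (2002).

\bibitem[AHS]{AHS} N.~Andruskiewitsch, I.~Heckenberger, H.-J.~Schneider,
\textit{The Nichols algebra of a semisimple Yetter--Drinfeld module},
Amer. J. Math. 132 (2010).

\bibitem[AHV]{AHV} N.~Andruskiewitsch, I.~Heckenberger, L.~Vendramin,
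\textit{Pointed Hopf algebras of odd dimension and Nichols algebras over
solvable groups}, arXiv:2411.02304.

\bibitem[An]{An} I.~Angiono, \textit{On Nichols algebras of diagonal type},
J. Reine Angew. Math. 683 (2013).

\bibitem[BKLT]{BKLT} Yu.~Bespalov, T.~Kerler, V.~Lyubashenko, V.~Turaev,
\textit{Integrals for braided Hopf algebras}, J. Pure Appl. Algebra 148
(2000).

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{On braided fusion categories I}, Selecta Math. 16 (2010).

\bibitem[E]{E} P.~Etingof, \textit{On Vafa's theorem for tensor categories},
Math. Res. Lett. 9 (2002).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych, V.~Ostrik, \textit{Fusion
categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, V.~Ostrik, \textit{Weakly
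group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[GJ]{GJ} D.~Goldschmidt, V.~Jones, \textit{Metaplectic link
invariants}, Geom. Dedicata 31 (1989).

\bibitem[Go]{Go} D.~Gorenstein, \textit{Finite groups}, 2nd ed., Chelsea,
1980.

\bibitem[Gr]{Gr} M.~Gra\~na, \textit{On Nichols algebras of low dimension},
Contemp. Math. 267 (2000).

\bibitem[H1]{H04} I.~Heckenberger, \textit{Finite dimensional rank 2 Nichols
algebras of diagonal type II: Classification}, arXiv preprint, 2004.

\bibitem[H2]{H06} I.~Heckenberger, \textit{The Weyl groupoid of a Nichols
algebra of diagonal type}, Invent. Math. 164 (2006).

\bibitem[H3]{H09} I.~Heckenberger, \textit{Classification of arithmetic root
systems}, Adv. Math. 220 (2009).

\bibitem[HMV]{HMV} I.~Heckenberger, E.~Meir, L.~Vendramin,
\textit{Finite-dimensional Nichols algebras of simple Yetter--Drinfeld
modules (over groups) of prime dimension}, Adv. Math. 444 (2024).

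\bibitem[HS1]{HS10} I.~Heckenberger, H.-J.~Schneider, \textit{Root systems
and Weyl groupoids for Nichols algebras}, Proc. London Math. Soc. 101 (2010).

\bibitem[HS2]{HS} I.~Heckenberger, H.-J.~Schneider, \textit{Hopf algebras and
root systems}, Amer. Math. Soc., 2020.

\bibitem[HV]{HV} I.~Heckenberger, L.~Vendramin, \textit{A classification of
Nichols algebras of semisimple Yetter--Drinfeld modules over non-abelian
groups}, J. Eur. Math. Soc. 19 (2017).

\bibitem[HLYY]{HLYY} H.-L.~Huang, G.~Liu, Y.~Yang, Y.~Ye, \textit{On the
classification of finite quasi-quantum groups over abelian groups}, arXiv
preprint, 2024.

\bibitem[Hu]{Hu} B.~Huppert, \textit{Endliche Gruppen I}, Springer, 1967.

\bibitem[JL]{JL} D.~Jordan, E.~Larson, \textit{On the classification of
certain fusion categories}, J. Noncommut. Geom. 3 (2009).

\bibitem[KS]{KS} M.~Kapranov, V.~Schechtman, \textit{Shuffle algebras and
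perverse sheaves}, Pure Appl. Math. Q. 16 (2020).

\bibitem[LeL]{LeLo} S.~Lentner, A.~Lochmann, \textit{Factorization of graded
traces on Nichols algebras}, arXiv:1403.4287.

\bibitem[Li]{Li} B.~Li, \textit{Classification of finite-dimensional Nichols
algebras of rank two in twisted Yetter--Drinfeld categories},
arXiv:2609.09812.

\bibitem[LiL]{LL} B.~Li, G.~Liu, \textit{Reflection theory and Cartan graphs
of Nichols algebras over coquasi-Hopf algebras}, arXiv:2602.07946.

\bibitem[N]{N} S.~Natale, \textit{The core of a weakly group-theoretical
braided fusion category}, Internat. J. Math. 29 (2018).

\bibitem[R]{R} D.~Radford, \textit{The trace function and Hopf algebras},
J. Algebra 163 (1994).

\bibitem[ZS]{ZS} A.~Zalesskii, I.~Suprunenko, \textit{Representations of
dimension $(p^n\pm1)/2$ of the symplectic group of degree $2n$ over a field
of characteristic $p$}, Vestsi Akad. Navuk BSSR, Ser. Fiz.-Mat. Navuk (1987).

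\end{thebibliography}

\end{document}
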